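\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kx}{K_X}
\newcommand{\Ox}{\cO_X}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

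\title[Riemann--Kempf without Petri injectivity]{The Riemann--Kempf theorem in higher rank without Petri injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitching described the tangent cone to the Brill--Noether locus $B^r_{r,d}$ at a generically generated, Petri $r$-injective stable bundle as the closure of a union of linear spans. We show that, with no condition on the Petri map, this closure is an irreducible component of the tangent cone, of the expected dimension and of multiplicity one. We give a necessary and sufficient condition for it to be the whole cone, and determine exactly the numerical invariants for which this is automatic. These results hold for $B^m_{r,d}$ at every stable bundle whose sections generate a subsheaf of rank at least $m$. Finally, further components do occur, in every rank $r\ge2$ and on every curve of genus at least $22$.
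\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an effective line bundle of degree $d<g$ on a smooth projective curve $X$ of genus $g\ge2$. Each divisor in $|L|$ spans a linear subspace of the canonical space, and by the Riemann--Kempf singularity theorem \cite{Kem} these subspaces sweep out the tangent cone to $W_d(X)$ at $L$. Nothing is assumed about the generality of $X$ or of $L$.

In higher rank, one considers the loci
\[ B^m_{r,d}\ =\ \{E\in U_X(r,d): h^0(E)\ge m\} \]
in the moduli space of stable bundles of rank $r$ and degree $d$. A bundle $E$ is called \textsl{Petri $m$-injective} if the Petri map
\[ \mu\colon H^0(E)\otimes H^0(\Kx\otimes E^*)\ \to\ H^0(\Kx\otimes\End E) \]
is injective on $\Lambda\otimes H^0(\Kx\otimes E^*)$ for every $m$-dimensional $\Lambda\subseteq H^0(E)$. For such $E$, Casalaina-Martin and Teixidor i Bigas \cite[Theorem 2.4]{CT} proved that the tangent cone to $B^m_{r,d}$ is defined by minors of the matrix of $\mu$. Building on this, Hitching \cite[Theorem 5.3]{Hit} obtained a geometric description for $m=r$. If $E$ is generically generated and Petri $r$-injective and $d<rg$, the tangent cone is
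\begin{equation}\label{RK}
\Sigma\ =\ \overline{\bigcup_{\Lambda\in U}\Span\left(Z_\Lambda\times_X\PP E\right)} .
\end{equation}
Here $U$ is the set of $\Lambda$ for which $\Lambda\otimes\Ox\to E$ is an injective map of sheaves, $Z_\Lambda$ is a subscheme of $\PP E^*$ determined by $\Lambda$, and the span is taken in the natural model of the rank one locus $\Delta=\PP E^*\times_X\PP E$ in $\PP H^1(\End E)$.

Petri $1$-injectivity always holds, which explains the absence of hypotheses in the classical theorem. For $m\ge2$ it is a real restriction. The later accounts of tangent cones in higher rank in \cite{HHN}, \cite[Theorem 8.6]{BD1} and \cite{Bud} also assume injectivity or $m$-injectivity of a Petri map. (For line bundles on hyperelliptic curves, where such assumptions fail, see \cite{BD2}.) Our purpose is to find out what becomes of (\ref{RK}) when the assumption is dropped.

Write $\rho$ and $\rho'$ for the ranks of the subsheaves of $E$ and $\Kx\otimes E^*$ generated by global sections. We allow any $m$ with $\max\{0,\chi(E)\}<m\le\rho$, so $E$ need not be generically generated. Put $b=m-\chi(E)$ and $n=h^0(E)-m$. In \S\ref{spans} we define $\Sigma$ in this generality. In \S\ref{det} we compare the tangent cone of a determinantal scheme with the cone defined by the linear part of its matrix. In \S\ref{degen} we degenerate an arbitrary Petri map to one whose rank strata can be counted.

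The main results are in \S\ref{cones}. First, $\Sigma$ is \emph{always} an irreducible component of the tangent cone, of the expected codimension $mb$ and of multiplicity one. It is the only component containing the $n$th secant variety of $\Delta$ (Theorem \ref{component}). Next, Theorem \ref{criterion} replaces Petri $m$-injectivity by a weaker condition on $\mu$ which is both necessary and sufficient for $\Sigma$ to be the whole tangent cone. Then Theorem \ref{range} determines all values of $(m,b,n,\rho,\rho')$ for which this equality holds for every curve and every stable bundle. For example, it holds whenever
\[ (m-1)(b-1)\ \le\ \rho+\rho'-3 . \]
In Hitching's setting, no Petri hypothesis is needed if $d=rg-1$, or if $d=rg-2$ and $\rho'\ge2$, or if $h^0(E)\le r+3$ and $\rho'\ge rg-d$ (Corollary \ref{gengen}). However, the hypothesis cannot simply be deleted, even on a general curve. On every curve of genus $g\ge22$ and for every $r\ge2$, some $B^r_{r,d}$ has a reducible tangent cone at a generically generated bundle (Theorem \ref{everycurve}).

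The link with the geometry of $\Delta$, and the use of its secants, come from \cite{Hit}. The estimate in \S\ref{degen} extends Eisenbud's bound for the rank loci of $1$-generic matrices \cite{Eis}. As in that work, the extremal case is given by Hankel matrices.

\subsection*{Notation}
The ground field $\K$ is algebraically closed of characteristic zero. We write $H^i(F)$ for $H^i(X,F)$, and $\PP V$ for the bundle of lines in $V$. Spans, secant varieties and tangent cones are regarded as affine cones. The empty set has dimension $-\infty$ and codimension $+\infty$.

\section{Base loci on scrolls and their spans}\label{spans}

Let $E$ be a vector bundle of rank $r$ on $X$. Throughout the paper we write
\[ H=H^0(E),\qquad H'=H^0(\Kx\otimes E^*),\qquad T=H^1(\End E), \]
and $k=\dim H$, $l=\dim H'$. We fix $m$ with $\max\{0,k-l\}<m\le k$, and set
\[ n\ =\ k-m,\qquad b\ =\ l-n\ =\ m-\chi(E),\qquad \Gr\ =\ \Gr(m,H). \]
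By Serre duality the Petri map is a map $\mu\colon H\otimes H'\to T^*$. Thus each $\xi\in T$ defines a bilinear form
\[ \xi(s,s')\ =\ \langle\xi,\mu(s\otimes s')\rangle \]
on $H\times H'$. We denote its left and right kernels by $\Lambda_\xi\subseteq H$ and $\Pi_\xi\subseteq H'$, and call its rank the \textsl{rank} of $\xi$. For a subspace $\Lambda\subseteq H$, put
\[ T_\Lambda\ =\ \{\xi\in T:\Lambda\subseteq\Lambda_\xi\},\qquad \delta(\Lambda)\ =\ \dim\left(\Ker\mu\cap(\Lambda\otimes H')\right). \]
If $\Lambda\in\Gr$, then $T_\Lambda$ has codimension $ml-\delta(\Lambda)$ in $T$.

Let $\pi\colon\PP E^*\to X$ be the projection. As $\pi_*\cO(1)=E$, a subspace $\Lambda\subseteq H$ is a linear system on $\PP E^*$. Let $Z_\Lambda$ be its base scheme, and let $F_\Lambda\subseteq E$ be the image of $\Lambda\otimes\Ox\to E$.

\begin{lemma}\label{pushforward}
We have $\pi_*\left(\cI_{Z_\Lambda}(1)\right)=F_\Lambda$.
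\end{lemma}

\begin{proof}
Sections of $F_\Lambda$ vanish on $Z_\Lambda$ by definition. For the converse, work over a local ring of $X$. Choose a basis $f_1,\ldots,f_r$ of $E$ such that $F_\Lambda=\bigoplus J_if_i$ for some ideals $J_i$, possibly zero. The section of $\pi$ given by $f_j=0$ for all $j\ne i$ meets $Z_\Lambda$ in the scheme defined by $J_i$. So if $\sum h_if_i$ vanishes on $Z_\Lambda$, then $h_i\in J_i$ for each $i$.
\end{proof}

On $\Delta=\PP E^*\times_X\PP E$, let $\cL$ be the product of $\cO(1,1)$ and the pullback of $\Kx$. Then $H^0(\Delta,\cL)=T^*$. For a closed subscheme $Y\subseteq\Delta$, we define $\Span(Y)\subseteq T$ to be the annihilator of $H^0(\Delta,\cI_Y\otimes\cL)$. We also set
\[ U\ =\ \{\Lambda\in\Gr:\Lambda\otimes\Ox\to E\text{ is injective}\}. \]
This is an open subset of $\Gr$, and it is nonempty exactly when $m\le\rho$.

\begin{proposition}\label{spanprop}\quad
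\begin{enumerate}
\item[(a)] If $\Lambda\in U$, then $\delta(\Lambda)=0$ and $T_\Lambda=\Span(Z_\Lambda\times_X\PP E)$.
\item[(b)] For every $\Lambda\in\Gr$ we have $T_\Lambda=\bigcap_{0\ne s\in\Lambda}\Span(Z_{\K s}\times_X\PP E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Delta\to\PP E^*$ is a projective bundle. By the projection formula and Lemma \ref{pushforward}, the sections of $\cL$ vanishing on $Z_\Lambda\times_X\PP E$ therefore form the subspace $H^0(F_\Lambda\otimes\Kx\otimes E^*)$ of $T^*$. If $F_\Lambda\cong\Lambda\otimes\Ox$, then $\mu$ maps $\Lambda\otimes H'$ isomorphically onto this subspace. This proves (a). The same argument applies to each line $\K s\subseteq\Lambda$, which gives (b).
\end{proof}

For $m\le\rho$, we define $\Sigma\subseteq T$ by the formula (\ref{RK}).

\begin{remark}
When $m=r$, the scheme used in \cite{Hit} in place of $Z_\Lambda$ is a finite subscheme $Z$ chosen so that $\pi_*(\cI_Z(1))=F_\Lambda$. By the proof above, the two schemes give the same span. Hence our $\Sigma$ is the variety considered there.
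\end{remark}

Let $\nu\in E^*|_p$ and $v\in E|_p$ for some $p\in X$. Once $\Kx$ is trivialised at $p$, evaluation at $\nu\otimes v$ is an element of $T$, with bilinear form
\begin{equation}\label{rankone}
(s,s')\ \mapsto\ \langle\nu,s(p)\rangle\,\langle s'(p),v\rangle .
\end{equation}
The secant variety $\Sec^n\Delta\subseteq T$ is the closure of the set of sums of $n$ such elements. The next lemma refines the argument of \cite[Theorem 5.5]{Hit}.

\begin{lemma}\label{secant}
If $m\le\rho$, then a general $\xi\in\Sec^n\Delta$ has rank exactly $n$, and $\Lambda_\xi\in U$.
\end{lemma}

\begin{proof}
No nonzero section of $E$ is annihilated by every $\nu$. Hence $n$ general covectors $\nu_1,\ldots,\nu_n$, at general points of $X$, impose $\min\{n,\dim W\}$ conditions on any given subspace $W\subseteq H$. In particular they are independent on $H$. In the same way, general $v_1,\ldots,v_n$ at these points are independent on $H'$. So $\xi=\sum\nu_i\otimes v_i$ has rank $n$, and $\Lambda_\xi$ is the common kernel of the $\nu_i$.

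Now take $W=\Ker(H\to E|_q)$ for a fixed general point $q$. Since $\dim W=k-\rho\le n$, we obtain $\Lambda_\xi\cap W=0$. Thus $\Lambda_\xi\to E|_q$ is injective.
\end{proof}

\section{Determinantal cones}\label{det}

In this section $\mu\colon H\otimes H'\to T^*$ is an arbitrary linear map, and we keep the notation $m$, $n$, $b$, $\Lambda_\xi$, $\Pi_\xi$, $T_\Lambda$ and $\delta$. Let $D\subseteq T$ be the scheme defined by the minors of size $n+1$ of the matrix of $\mu$. As a set,
\[ D\ =\ \{\xi\in T:\xi\text{ has rank at most }n\}\ =\ \bigcup_{\Lambda\in\Gr}T_\Lambda . \]

We use the following standard facts (see \cite[Chapter II]{ACGH} and \cite{HE}). The variety $M_n$ of all bilinear forms on $H\times H'$ of rank at most $n$ is Cohen--Macaulay, of codimension $mb$ and degree
\[ \gamma\ =\ \prod_{i=0}^{m-1}\frac{(l+i)!\,i!}{(n+i)!\,(b+i)!}. \]
At a form $\xi$ of rank $n$ it is smooth, with conormal space $\Lambda_\xi\otimes\Pi_\xi$. The minors of size $n+1$ of any $k\times l$ matrix over a regular local ring define a scheme whose components have codimension at most $mb$. If all of them have codimension $mb$, this scheme is Cohen--Macaulay.

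\subsection{Forms of rank one}

\begin{definition}
We say that $\mu$ has \textsl{enough forms of rank one} if for all nonzero $s\in H$ and $s'\in H'$ there is some $\zeta\in T$ of rank one with $\zeta(s,s')\ne0$.
\end{definition}

By (\ref{rankone}), every Petri map has this property. Let $D^\circ\subseteq D$ be the open subscheme where the rank is exactly $n$. For an open set $V\subseteq\Gr$ and an integer $j\ge0$, put
\[ D_V=\{\xi\in D^\circ:\Lambda_\xi\in V\},\qquad \Gr_j=\{\Lambda_\xi:\xi\in D^\circ\text{ and }\delta(\Lambda_\xi)=j\}. \]
Note that $D_V$ is open in $D$.

\begin{lemma}\label{strata}
Suppose that $\mu$ has enough forms of rank one, and that $\delta$ vanishes on the open set $V\subseteq\Gr$.
\begin{enumerate}
\item[(a)] $D^\circ$ is dense in $D$.
\item[(b)] If $D_V$ is nonempty, then it is smooth, irreducible and rational, of codimension $mb$ in $T$, and it is dense in $\bigcup_{\Lambda\in V}T_\Lambda$.
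\item[(c)] The set $\{\xi\in D^\circ:\delta(\Lambda_\xi)=j\}$ has codimension $mb-j+\codim(\Gr_j,\Gr)$ in $T$.
\item[(d)] If $D^\circ\setminus D_V$ has codimension at least $mb$ in $T$, then $D$ has pure codimension $mb$. If it has codimension greater than $mb$, then $D$ is moreover integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ have rank less than $n$. Choose nonzero $s\in\Lambda_\xi$ and $s'\in\Pi_\xi$, and $\zeta\in T$ with form $\phi\otimes\phi'$, where $\phi(s)\phi'(s')\ne0$. Pairing with $s'$ shows that for $c\ne0$ the left kernel of $\xi+c\zeta$ is $\Lambda_\xi\cap\Ker\phi$. So $\xi$ is a limit of elements whose rank is greater by exactly one, and we can iterate.

(b) Over the locus in $\Gr$ where $\delta=j$, the spaces $T_\Lambda$ form a vector bundle of rank $\dim T-ml+j$. The map $\xi\mapsto(\Lambda_\xi,\xi)$ identifies the set in (c) with an open subset of this bundle. Since $ml-\dim\Gr=mb$, this proves (c), and all of (b) except the smoothness of the scheme $D_V$. For the latter, note that $\mu$ is injective on $\Lambda_\xi\otimes\Pi_\xi$ when $\xi\in D_V$. This says that the map from $T$ to the space of forms is transverse to $M_n$ at $\xi$.

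(d) Each component of $D$ has codimension at most $mb$, and meets $D^\circ$ by (a). This gives the first claim. Under the stronger hypothesis each component meets $D_V$. Then $D$ is irreducible, generically reduced and Cohen--Macaulay, hence integral.
\end{proof}

\subsection{Terms of higher order}

Let $R$ be the completed local ring of $T$ at the origin, with maximal ideal $\fm$. Let $N$ be a $k\times l$ matrix with entries in $\fm$ whose linear part is the matrix of $\mu$, and let $I\subset R$ be the ideal of its minors of size $n+1$. The tangent cone $C$ of $\Spec R/I$ is then a closed subscheme of $D$. We need two facts of commutative algebra.

\begin{lemma}\label{compare}\quad
\begin{enumerate}
\item[(a)] If $D$ has codimension $mb$ at $\xi\in D$, then $C=D$ as schemes near $\xi$.
\item[(b)] If $I$ has height $mb$, then the multiplicity of $R/I$ is at least $\gamma$.
\end{enumerate}
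\end{lemma}

\begin{proof}
(a) Let $\cR=R[t,t^{-1}\fm]$ be the extended Rees algebra, so that $\cR/(t)=\K[T]$. Let $J\subset\cR$ be the ideal of minors of size $n+1$ of $t^{-1}N$, and let $J'=(J:t^\infty)$. Modulo $t$, the ideal $J$ defines $D$ and the ideal $J'$ defines $C$. The local ring $\cR_\xi$ is regular, and by hypothesis $(J,t)$ has height $mb+1$ in it. Hence $J\cR_\xi$ has height $mb$, the quotient $\cR_\xi/J\cR_\xi$ is Cohen--Macaulay, and $t$ is not a zero divisor on this quotient. So $J$ and $J'$ agree at $\xi$.

(b) As $R/I$ is Cohen--Macaulay, its multiplicity is the length of its quotient by $\dim T-mb$ general linear forms. We may therefore assume that $\dim T=mb$, and must show that $R/I$ has length at least $\gamma$.

Choose a matrix $N'$ of linear forms which has rank greater than $n$ away from the origin. For general $c\in\K$, the linear part of $N+cN'$ has the same property. The minors of this linear part then define a zero-dimensional proper linear section of $M_n$, which has length $\gamma$. Let $I_c$ be the ideal of minors of $N+cN'$. By (a), for general $c$ the ring $R/I_c$ has length $\gamma$, and in particular $\fm^\gamma\subseteq I_c$. The function $c\mapsto\dim_\K R/(I_c+\fm^\gamma)$ is upper semicontinuous, so its value at $c=0$ is at least $\gamma$.
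\end{proof}

\section{A degeneration of the Petri map}\label{degen}

We return to the Petri map of a bundle $E$, and assume from now on that $m\le\rho$. Note that $\rho'\ge1$, since $l\ge b\ge1$.

\begin{definition}\label{admissible}
Put $e=\rho+\rho'-m-b$. A pair of integers $(x,y)$ is \textsl{admissible} if
\[ 2\le x\le m,\qquad \max\{2,\,b-\rho'+1\}\le y\le b,\qquad x+y\le n+2-e . \]
Let $\theta$ be the maximum of $(x-2)(y-2)$ over all admissible pairs, with $\theta=-\infty$ if there are none.
\end{definition}

\begin{proposition}\label{integral}
If $\theta\le e+1$, then $D$ has pure codimension $mb$. If $\theta\le e$, then $D$ is also integral.
\end{proposition}

The proof has two steps. We first count rank strata when all linear relations among the entries of the matrix are confined to one block. We then degenerate the Petri map to that situation.

Consider decompositions $H=H_0\oplus H_1$ and $H'=H_0'\oplus H_1'$ with $\dim H_1=\rho-1$ and $\dim H_1'=\rho'-1$. The dimensions of $H_0$ and $H_0'$ are
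\[ k_0=k-\rho+1\qquad\text{and}\qquad l_0=l-\rho'+1 . \]
Let $Q_0\subseteq H_0\otimes H_0'$ be a subspace containing no tensor of rank one, and let $T_0$ be the space of bilinear forms on $H\times H'$ which annihilate $Q_0$. We speak of the \textsl{Hankel case} if $H_0$ and $H_0'$ are the spaces of binary forms of degrees $k_0-1$ and $l_0-1$, and $Q_0$ is the kernel of multiplication.

\begin{lemma}\label{bordered}
Let $Y\subset T_0$ be the set of forms $\xi$ of rank $n$ with $\dim(\Lambda_\xi\cap H_0)\ge2$.
\begin{enumerate}
\item[(a)] We have $\codim(Y,T_0)\ge mb+\min\{1,\,e+1-\theta\}$.
\item[(b)] In the Hankel case, $\codim(Y,T_0)\le mb+e+1-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_0$ be the restriction of $\xi$ to $H_0\times H_0'$. Suppose it has rank $j$, so that its kernels have dimensions $\alpha=k_0-j$ and $\beta=l_0-j$. Let $c_j$ be the codimension of the locus of rank $j$ among the forms on $H_0\times H_0'$ which annihilate $Q_0$. Recall Hopf's lemma \cite[p.~108]{ACGH}: a linear map on $\K^\alpha\otimes\K^\beta\ne0$ which kills no tensor of rank one has rank at least $\alpha+\beta-1$. Applying this to the tensor product of the kernels of $\xi_0$ bounds the tangent space of the rank $j$ locus, and gives
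\begin{equation}\label{hopf}
c_j\ \ge\ \alpha+\beta-1\qquad\text{if }\alpha,\beta\ge1 .
\end{equation}

Now fix $\xi_0$. The other three blocks of $\xi$ are arbitrary. Choose bases in which $\xi_0$ is an identity block of size $j$ padded with zeros. The Schur complement of this block in $\xi$ has the form
\[ \begin{pmatrix}0&\Phi\\ \Psi&\Omega\end{pmatrix}, \]
where $\Phi$ has size $\alpha\times(\rho'-1)$ and $\Psi$ has size $(\rho-1)\times\beta$. The entries of $\Phi$, $\Psi$ and $\Omega$ are part of a coordinate system on the affine space of all $\xi$ with the given $\xi_0$.

Let $x$ and $x'$ be the dimensions of the left and right kernels of $\Phi$. Let $y'$ and $y$ be the dimensions of the left and right kernels of $\Psi$. Let $z$ be the rank of the $y'\times x'$ matrix obtained by restricting $\Omega$ to the left kernel of $\Psi$ and the right kernel of $\Phi$. Then $x=\dim(\Lambda_\xi\cap H_0)$, and
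\[ \dim\Lambda_\xi=x+y'-z,\qquad \dim\Pi_\xi=y+x'-z . \]
So if $\xi$ has rank $n$, then $y'=m-x+z$ and $x'=b-y+z$, where $x\le m$ and $y\le b$. Prescribing $x$, $y$ and $z$ imposes
\[ xx'+yy'+(m-x)(b-y)\ =\ mb-xy+z(x+y) \]
conditions. Put $w=y-z$. The stratum with invariants $(j,x,y,z)$, if nonempty, thus has codimension $mb+f$ in $T_0$, where
\begin{equation}\label{f}
f\ =\ c_j-xw+zy .
\end{equation}
Computing the ranks of $\Phi$ and $\Psi$ in two ways gives $\alpha-x=\rho'-1-x'$ and $\beta-y=\rho-1-y'$. That is,
\begin{equation}\label{ab}
\alpha=x+w+\rho'-1-b,\qquad \beta=x+w+\rho-1-m .
\end{equation}

(a) On $Y$ we have $\alpha\ge x\ge2$. We distinguish four cases.

If $\beta=0$, then $y=0$, and (\ref{ab}) gives $-w=x-1+\rho-m\ge1$. So $f>0$.

If $\beta\ge1$ and $w\le0$, then $f\ge c_j>0$ by (\ref{hopf}).

If $w=1$, then $\beta=x+\rho-m\ge2$, and $f\ge(\alpha-x)+(\beta-1)>0$.

Finally, suppose $w\ge2$, so that $\beta\geq 1$. By (\ref{ab}), the inequalities $x\le\alpha\le k_0$ say that $w\ge b-\rho'+1$ and $x+w\le n+2-e$. As $w\le y\le b$, the pair $(x,w)$ is admissible. From (\ref{hopf}), (\ref{f}) and (\ref{ab}) we obtain
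\begin{equation}\label{fbound}
f\ \ge\ \alpha+\beta-1-xw\ =\ e+1-(x-2)(w-2)\ \ge\ e+1-\theta .
\end{equation}

(b) We may assume $\theta\ne-\infty$. Choose an admissible pair $(x,y)$ attaining $\theta$. Put $z=0$ and $w=y$, and define $\alpha$ and $\beta$ by (\ref{ab}). Admissibility and the inequality $m\le\rho$ give
\[ j:=k_0-\alpha=l_0-\beta\ge0,\qquad 0\le\alpha-x\le\rho'-1,\qquad 0\le\beta-y\le\rho-1 . \]
Hence matrices $\Phi$, $\Psi$ and $\Omega$ with the required ranks exist. The forms $\xi_0$ are the Hankel matrices, which make up a space of dimension $k_0+l_0-1$. Sums of $j$ general points on the cone over the rational normal curve have rank $j$, and depend on $2j$ parameters. So the stratum is nonempty and $c_j=\alpha+\beta-1$. Equality therefore holds throughout (\ref{fbound}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Let $F\subseteq E$ and $F'\subseteq\Kx\otimes E^*$ be the subsheaves generated by $H$ and $H'$. Then $Q:=\Ker\mu$ is the kernel of $H\otimes H'\to H^0(F\otimes F')$. A globally generated bundle on a curve has a trivial subbundle of corank one \cite[Theorem 2]{At}. So there are exact sequences
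\[ 0\to H_1\otimes\Ox\to F\to L\to0,\qquad 0\to H_1'\otimes\Ox\to F'\to L'\to0 \]
with $L$ and $L'$ invertible. Choose complements $H_0$ and $H_0'$ to $H_1\subset H$ and $H_1'\subset H'$. These embed in $H^0(L)$ and $H^0(L')$.

We claim that the projection $H\otimes H'\to H_0\otimes H_0'$ is injective on $Q$. Suppose $\kappa_1+\kappa_2\in Q$, with $\kappa_1\in H_1\otimes H'$ and $\kappa_2\in H_0\otimes H_1'$. The map to $H^0(L\otimes F')$ kills $\kappa_1$. It is injective on $H_0\otimes H_1'$, because $L\otimes H_1'$ is a subsheaf of $L\otimes F'$. So $\kappa_2=0$. Then $\kappa_1=0$, because $H_1\otimes F'$ is a subsheaf of $F\otimes F'$. This proves the claim.

Let $Q_0\subseteq H_0\otimes H_0'$ be the image of $Q$. It maps to zero in $H^0(L\otimes L')$, and so contains no tensor of rank one. Moreover, $T_0$ contains every form $\phi\otimes\phi'$ such that $\phi|_{H_0}$ and $\phi'|_{H_0'}$ are multiples of evaluation at the same point of $X$. Hence $H\otimes H'\to T_0^*$ has enough forms of rank one. Its function $\delta$ vanishes on the open set
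\[ V\ =\ \{\Lambda\in\Gr:\dim(\Lambda\cap H_0)\le1\}, \]
since $Q_0\cap(\Lambda\otimes H')\subseteq(\Lambda\cap H_0)\otimes H_0'$. By Lemma \ref{bordered}(a) and Lemma \ref{strata}(d), the proposition is true for the determinantal cone $D_0\subseteq T_0$.

For $t\in\K$, consider the endomorphism of $H\otimes H'$ induced by multiplication by $t$ on $H_1$ and $H_1'$ and by the identity on $H_0$ and $H_0'$. By the claim, it is injective on $Q$ for all $t$, including $t=0$. The annihilators $T_t$ of the images of $Q$ therefore form a vector bundle over $\mathbb{A}^1$. It contains a family of determinantal cones $D_t\subseteq T_t$, which is trivial over $t\ne0$. Furthermore, $D$ is the product of $D_1$ with the kernel of the surjection $T\to T_1$. As $\dim D_1\le\dim D_0$ by semicontinuity, the first assertion follows.

Suppose now that $\theta\le e$, and let $S$ be the coordinate ring of the total space of the family $D_t$. All the fibres have codimension $mb$, so $S$ is Cohen--Macaulay and $t$ is not a zero divisor. Thus
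\[ S\ \subseteq\ S[t^{-1}]\ \cong\ \K[D_1][t,t^{-1}] . \]
The graded pieces of $S$ are then finitely generated torsion-free $\K[t]$-modules, so $\bigcap_it^iS=0$. As $S/tS=\K[D_0]$ is a domain, it follows that $S$ is a domain. Hence so is $\K[D_1]$.
\end{proof}

\section{Tangent cones without Petri injectivity}\label{cones}

Let $E$ be a stable bundle of rank $r$ and degree $d$, and let
\[ \max\{0,\chi(E)\}\ <\ m\ \le\ \rho . \]
For $m=r$, this says that $E$ is generically generated and $d<rg$; in that case $b=rg-d$.

The moduli space $U_X(r,d)$ is smooth at $E$, with tangent space $T$. In its completed local ring, the ideal of $B^m_{r,d}$ is generated by the minors of size $n+1$ of a $k\times l$ matrix which vanishes at $E$ and whose linear part is the matrix of $\mu$. This matrix is the transpose of the differential in a minimal two-term complex computing the cohomology of a local universal family (see \cite[\S1]{CT} and \cite[Chapter IV]{ACGH}). Lemma \ref{compare} therefore applies to the tangent cone $C$ of $B^m_{r,d}$ at $E$. By Proposition \ref{spanprop}(b), as sets we have
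\begin{equation}\label{Dgeom}
C\ \subseteq\ D\ =\ \bigcup_{\Lambda\in\Gr}\ \bigcap_{0\ne s\in\Lambda}\Span\left(Z_{\K s}\times_X\PP E\right).
\end{equation}

\subsection{The Riemann--Kempf component}

\begin{theorem}\label{component}
Let $E$ and $m$ be as above, with no assumption on the Petri map.
\begin{enumerate}
\item[(a)] The variety $\Sigma$ is an irreducible component of $C$, and $C$ is smooth at its general point. It is rational and has codimension $mb$ in $T$.
\item[(b)] A general point of $\Sigma$ lies on exactly one of the spans in (\ref{RK}).
\item[(c)] $\Sigma$ contains $\Sec^n\Delta$, and no other component of $C$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{secant}, the open subscheme $D_U$ of $D$ contains a general point of $\Sec^n\Delta$. In particular, it is nonempty. By Proposition \ref{spanprop}(a) and Lemma \ref{strata}(b), it is smooth, irreducible and rational of codimension $mb$, and its closure is $\Sigma$. By Lemma \ref{compare}(a), it is also an open subscheme of $C$. This proves (a) and (c). Lastly, a point $\xi\in D_U$ lies on $T_\Lambda$ only for $\Lambda=\Lambda_\xi$.
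\end{proof}

\subsection{A criterion for equality}

Petri $m$-injectivity says that $\delta$ vanishes identically on $\Gr$. It turns out that what matters is the size of the locus where $\delta$ is positive. Recall that $\Gr_j$ consists of those $\Lambda\in\Gr$ with $\delta(\Lambda)=j$ which occur as the kernel of $\cup\,\xi\colon H^0(E)\to H^1(E)$ for some $\xi\in T$.

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] The tangent cone $C$ is irreducible; that is, $C=\Sigma$ as sets.
\item[(ii)] $\Sigma$ has degree $\gamma$.
\item[(iii)] $D$ is irreducible.
\item[(iv)] $\codim(\Gr_j,\Gr)>j$ for all $j\ge1$.
\item[(v)] $C=D=\Sigma$ as schemes.
\end{enumerate}
When they hold, $C$ is Cohen--Macaulay and $B^m_{r,d}$ has multiplicity $\gamma$ at $E$.
\end{theorem}

\begin{proof}
The cone $D$ is the product of a vector space and a linear section of $M_n$. By the refined B\'ezout inequality \cite[Example 12.3.1]{Ful}, the degrees of the reduced irreducible components of $D$, of all dimensions, sum to at most $\gamma$. One of these components is $\Sigma$. Hence $\deg\Sigma\le\gamma$, and (ii) implies (iii).

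Assume (i). By Theorem \ref{component}(a), the locus $B^m_{r,d}$ has codimension $mb$ and multiplicity $\deg\Sigma$ at $E$. Lemma \ref{compare}(b) now gives $\deg\Sigma\ge\gamma$, which proves (ii).

Let $V\supseteq U$ be the open set where $\delta=0$. By Lemma \ref{strata}(c), condition (iv) says that $D^\circ\setminus D_V$ has codimension greater than $mb$ in $T$. This follows from (iii), because $D_V$ is a nonempty open subset of $D$ of codimension $mb$ in $T$.

If (iv) holds, then $D$ is integral of codimension $mb$ by Lemma \ref{strata}(d). Hence $D=\Sigma$, and $C=D$ by Lemma \ref{compare}(a). This is (v), which clearly implies (i). The last assertion follows from (ii) and (v), since $D$ is determinantal of the expected codimension.
\end{proof}

Petri $m$-injectivity can also be stated as the absence of nonzero tensors of rank at most $m$ in $\Ker\mu$. Large families of such tensors can be allowed.

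\begin{corollary}\label{tensors}
Suppose that for $2\le i\le\min\{m,b\}$ the tensors of rank $i$ in $\Ker\mu$ form a set of dimension less than $in$. Then $C=\Sigma$ as schemes.
\end{corollary}

\begin{proof}
Assume first that $m\le b$. There are no tensors of rank one in $\Ker\mu$. A tensor of rank $i\le m$ lies in $\Lambda\otimes H'$ for a family of $\Lambda\in\Gr$ of dimension $(m-i)n$. So the pairs $(\Lambda,\kappa)$ with $0\ne\kappa\in\Ker\mu\cap(\Lambda\otimes H')$ form a set of dimension less than $mn=\dim\Gr$. Hence, for each $j\ge1$, the locus where $\delta=j$ has codimension greater than $j$. By Lemma \ref{strata}(c) and (d), the cone $D$ is integral. If $b<m$, we reach the same conclusion by exchanging $H$ and $H'$. Now apply Theorem \ref{criterion}.
\end{proof}

In the first singular case of Hitching's theorem, the criterion becomes a single inequality. Let $E$ be generically generated with $h^0(E)=r+1$. The kernel of $H\otimes\Ox\to E$ is then a line bundle $A^{-1}$. Let $W\subseteq H$ be the smallest subspace with $A^{-1}\subset W\otimes\Ox$.

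\begin{corollary}\label{rplusone}
In this situation, with $d<rg$, the tangent cone to $B^r_{r,d}$ at $E$ equals $\Sigma$ if and only if $W=H$ or $h^1(A\otimes E)<\dim W$.
\end{corollary}

\begin{proof}
A hyperplane $\Lambda\subset H$ lies outside $U$ exactly when it contains $W$. If $W=H$ there are no such hyperplanes. Otherwise they form a linear subspace of codimension $\dim W$ in $\Gr=\PP^r$. For each of them, the kernel of $\Lambda\otimes\Ox\to E$ is $A^{-1}$, so
\[ \delta(\Lambda)\ =\ h^0(A^{-1}\otimes\Kx\otimes E^*)\ =\ h^1(A\otimes E). \]
Moreover, for general $p\in X$, such a $\Lambda$ is the preimage in $H$ of a hyperplane in $E|_p$. It is therefore the left kernel of a form (\ref{rankone}). The result now follows from condition (iv) of Theorem \ref{criterion}.
\end{proof}

\subsection{The range in which no hypothesis is needed}

Recall from Definition \ref{admissible} the numbers $e$ and $\theta$, which depend only on $(m,k,l,\rho,\rho')$.

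\begin{theorem}\label{range}\quad
\begin{enumerate}
\item[(a)] If $\theta\le e$, then $C=\Sigma$ as schemes. This is the case if $\min\{m,b\}=1$, or if $(m-1)(b-1)\le\rho+\rho'-3$.
\item[(b)] If $\theta\le e+1$, then $D$ has codimension $mb$ and $C=D$. In particular, equality holds in (\ref{Dgeom}), the cone $C$ is Cohen--Macaulay, and $B^m_{r,d}$ has multiplicity $\gamma$ at $E$.
\item[(c)] Both conditions on $\theta$ are optimal. Fix positive integers with
\[ r\ge2,\qquad k-l<m\le\rho\le\min\{r,k\},\qquad \rho'\le\min\{r,l\}. \]
On every hyperelliptic curve of sufficiently large genus there is a stable bundle of rank $r$ with invariants $(k,l,\rho,\rho')$, for which $C$ is reducible if $\theta>e$, and $D$ has codimension less than $mb$ if $\theta>e+1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
For (a), combine Proposition \ref{integral} with Theorem \ref{criterion}. If $\min\{m,b\}=1$, there is no admissible pair. Otherwise $\theta\le(m-2)(b-2)$, and the inequality $(m-2)(b-2)\le e$ is equivalent to $(m-1)(b-1)\le\rho+\rho'-3$.

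For (b), combine Proposition \ref{integral} with Lemma \ref{compare}(a). Here $D$ is the product of a vector space and a proper linear section of $M_n$, so it has degree $\gamma$.
\end{proof}

Part (c) will be proved in \S\ref{existence}. Let us first spell out the result for $m=r$.

\begin{corollary}\label{gengen}
Let $E$ be stable and generically generated, of rank $r\ge2$ and degree $d<rg$. Let $C$ be the tangent cone to $B^r_{r,d}$ at $E$.
\begin{enumerate}
\item[(a)] We have $C=\Sigma$ in each of the following cases:
\begin{itemize}
\item $d=rg-1$;
\item $d=rg-2$ and $\rho'\ge2$;
\item $h^0(E)\le r+3$ and $\rho'\ge rg-d$.
\end{itemize}
\item[(b)] If $d=rg-2$, or if $d=rg-3$ and $\Kx\otimes E^*$ is generically generated, then equality holds in (\ref{Dgeom}) and $B^r_{r,d}$ has multiplicity $\gamma$ at $E$.
\item[(c)] For all $k>r$ and $b\ge2$, there is a curve carrying such a bundle $E$ with $h^0(E)=k$ and $d=rg-b$ for which $C$ is reducible.
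\end{enumerate}
\end{corollary}

\begin{proof}
Here $b=rg-d$ and $e=\rho'-b$. If $b=1$, then $\theta=-\infty$. If $b=2$, then $\theta\le0$ and $e=\rho'-2\ge-1$. If $n\le3$ and $e\ge0$, then admissible pairs satisfy $x+y\le5$, so $\theta\le0\le e$. If $b=3$ and $\rho'=r$, then $\theta\le r-2=e+1$. This gives (a) and (b). For (c), take $\rho'=1$ in Theorem \ref{range}(c). Then $(2,b)$ is admissible, and $\theta\ge0>1-b=e$.
\end{proof}

\begin{remark}
(a) Serre duality identifies $B^m_{r,d}$ with $B^b_{r,\,2r(g-1)-d}$, exchanging $(m,\rho)$ and $(b,\rho')$. So the results above also apply when $m>\rho$ and $b\le\rho'$, provided the spans are formed from subspaces of $H'$. When $\min\{m,b\}=1$, the integrality of $C$ and the value of the multiplicity already follow from \cite[Theorem 2.4]{CT} and this duality.

(b) When $D$ has codimension less than $mb$, we do not describe the components of $C$ other than $\Sigma$. Theorem \ref{criterion} shows that at least one is present, and (\ref{Dgeom}) gives an upper bound for them.
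\end{remark}

\subsection{Existence of reducible tangent cones}\label{existence}

We first realise the Hankel case of \S\ref{degen} by stable bundles.

\begin{proposition}\label{hyperelliptic}
Fix $r\ge2$ and integers with $1\le\rho\le\min\{r,k\}$ and $1\le\rho'\le\min\{r,l\}$. Let $X$ be hyperelliptic of sufficiently large genus, with hyperelliptic line bundle $A$. Then there is a stable bundle $E$ of rank $r$ with $h^0(E)=k$ and $h^1(E)=l$, such that the sections of $E$ and of $\Kx\otimes E^*$ generate subsheaves isomorphic respectively to
\[ A^{k-\rho}\oplus\Ox^{\oplus(\rho-1)}\qquad\text{and}\qquad A^{l-\rho'}\oplus\Ox^{\oplus(\rho'-1)} . \]
\end{proposition}

\begin{proof}
Let $a\ge1$ and $a'\ge0$, and let $G$ be a general effective divisor of degree $g+1-a-a'$. The line bundle $L=A^{a-1}(G)$ has $(h^0,h^1)=(a,a')$. If $a'\ge1$, then $\Kx\otimes L^{-1}=A^{g-a}(-G)$ contains $A^{a'-1}$. A general line bundle of degree $g-1-a'$ has $(h^0,h^1)=(0,a')$.

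Choose $L_1$ in this way with $(h^0,h^1)=(k_0,l_0)$. For $2\le i\le r$, choose $L_i$ so that $h^0(L_i)$ is $1$ for $i\le\rho$ and $0$ otherwise, and $h^1(L_i)$ is $1$ for $i\le\rho'$ and $0$ otherwise. Then $E_0=\bigoplus L_i$ has all the required properties except stability.

Take a family of bundles containing $E_0$, whose base is a variety smooth over the moduli stack. Let $Y$ be an irreducible component through $E_0$ of the closed subset defined by
\[ h^0(E)\ge k,\qquad h^0(E\otimes A^{\rho-k})\ge1,\qquad h^0(\Kx\otimes E^*\otimes A^{\rho'-l})\ge1 . \]
These are determinantal conditions on bundles whose Euler characteristics do not depend on $g$. So the codimension of $Y$ is bounded independently of $g$.

On the other hand, a bundle which is not stable is an extension of some $E_2$ by some $E_1$ of slope at least that of $E_2$. The stack of such extensions with fixed ranks and degrees has dimension $r^2(g-1)+\chi(E_1^*\otimes E_2)$. Hence the bundles which are not stable have codimension at least $(r-1)(g-1)$. For large $g$, a general member $E$ of $Y$ is therefore stable.

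By semicontinuity, $h^0=k$ and $h^1=l$ on a neighbourhood of $E_0$ in $Y$. So the sections of $E_0$ and $\Kx\otimes E_0^*$ extend locally over $Y$, and those of $E$ and $\Kx\otimes E^*$ generate subsheaves of rank at least $\rho$ and $\rho'$. Now $H^0(A^{k-\rho})$ has codimension $\rho-1$ in $H^0(E)$. Thus the first subsheaf is a quotient of $A^{k-\rho}\oplus\Ox^{\oplus(\rho-1)}$, and as its rank is at least $\rho$, it is isomorphic to this sheaf. The same argument applies to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(c)]
Take $E$ as in Proposition \ref{hyperelliptic}, and put $H_0=H^0(A^{k-\rho})$ and $H_0'=H^0(A^{l-\rho'})$. These are spaces of binary forms, and $\Ker\mu$ is the kernel of multiplication on $H_0\otimes H_0'$. So we are in the Hankel case, and $T$ maps onto $T_0$. By Lemma \ref{bordered}(b), the set of $\xi\in D^\circ$ with $\dim(\Lambda_\xi\cap H_0)\ge2$ has codimension at most $mb+e+1-\theta$ in $T$. This proves the assertion for $\theta>e+1$.

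Two sections in $H_0$ are generically dependent, so this set is disjoint from $D_U$. If $\theta>e$, its dimension is at least that of $\Sigma=\overline{D_U}$, so it is not contained in $\Sigma$. Hence $D$ is reducible, and so is $C$ by Theorem \ref{criterion}.
\end{proof}

\begin{remark}
If $k>\rho$ and $l>\rho'$, the bundles of Proposition \ref{hyperelliptic} have tensors of rank two in $\Ker\mu$. They are therefore not Petri $m$-injective for any $m\ge2$. So for all such invariants with $m\ge2$ and $\theta\le e$, Theorem \ref{range}(a) applies to bundles which do not satisfy the hypothesis of \cite[Theorem 5.3]{Hit}.
\end{remark}

Lastly, we show that reducible tangent cones are not a feature of special curves.

\begin{theorem}\label{everycurve}
Let $X$ be any curve of genus $g\ge22$, and let $r\ge2$. There is a stable, generically generated bundle $E$ of rank $r$ and some degree $d<rg$, with $h^0(E)=r+1$, at which the tangent cone to $B^r_{r,d}$ is reducible.
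\end{theorem}

\begin{proof}
Let $a$ be the gonality of $X$, and $A$ a line bundle of degree $a$ with $h^0(A)=2$. It is base point free. Since $a\le\lfloor(g+3)/2\rfloor$ and $g\ge22$, we have $3a\le2g-7$.

We first find an effective line bundle $L_1$ of degree $a+1$ with $h^1(A\otimes L_1)\ge2$. By Serre duality, the condition $h^1(A\otimes L)\ge2$ defines a closed subset of $\Pic^{a+1}(X)$ isomorphic to $W^1_{2g-3-2a}(X)$. By the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH}, it is nonempty of dimension at least
\[ \min\{g,\ 3g-8-4a\}\ \ge\ g-a-1 . \]
By Poincar\'e's formula, the class of $W_{a+1}(X)$ is a positive multiple of the $(g-a-1)$th power of an ample class. So $W_{a+1}(X)$ meets this subset, and $L_1$ exists. By the definition of $a$, we have $h^0(L_1)\le3$. Let $L_2,\ldots,L_{r-1}$ be general effective line bundles of degree $a+1$. Each of these has $h^0=1$, and $L_1,\ldots,L_{r-1}$ are pairwise nonisomorphic.

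For each $i$, choose a nonzero class $\epsilon_i\in H^1(A\otimes L_i^{-1})$ such that
\[ \cup\,\epsilon_i\colon H^0(L_i)\ \to\ H^1(A) \]
has a kernel of dimension one. If $h^0(L_i)=1$, this is possible because $h^1(A\otimes L_i^{-1})=g$ exceeds $h^1(A)=g-a+1$. If $h^0(L_1)\ge2$, take the sum of $h^0(L_1)-1$ general point evaluations on $H^0(\Kx\otimes A^{-1}\otimes L_1)$. The resulting map has rank $h^0(L_1)-1$, since $h^1(A)\ge2$. The classes $\epsilon_i$ define an extension
\[ 0\ \to\ A\ \to\ E\ \to\ L_1\oplus\cdots\oplus L_{r-1}\ \to\ 0 . \]
The coboundary map is zero on $H^0(L_i)$ for $i\ge2$, and has a one-dimensional kernel on $H^0(L_1)$. Hence $h^0(E)=r+1$, and $E$ is generically generated. Its degree is $d=r(a+1)-1<rg$.

We check that $E$ is stable. A proper subbundle $F$ of rank $s$ and slope at least $d/r$ would have degree at least $s(a+1)$. If $F\cap A\ne0$, then $\deg F\le a+(s-1)(a+1)$, which is too small. So $F$ embeds in $\bigoplus L_i$ as a subsheaf of slope $a+1$, and its image is a sum of some of the $L_i$. The corresponding classes $\epsilon_i$ then vanish, a contradiction.

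The kernel of $H^0(A)\otimes\Ox\to A$ is $A^{-1}$. Thus $A$ is the line bundle appearing in Corollary \ref{rplusone}, and $W=H^0(A)\ne H$. Since
\[ h^1(A\otimes E)\ \ge\ h^1(A\otimes L_1)\ \ge\ 2\ =\ \dim W, \]
the tangent cone has a component other than $\Sigma$.
\end{proof}

\end{document}
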